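# Total variation minimizers with analytic kernels are step functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garnett, Le and Vese studied minimizers of $TV(u)+\lambda\|K*(f-u)\|_p^q$ for an analytic kernel $K$. They proved that almost all level sets are analytic on any open set where $u\in W^{1,1}$ and $\nabla u\ne0$. We show that in dimensions $2\le d\le7$ there is no such nonempty open set. For every $f\in L^1$, every minimizer is a step function whose jumps lie on pairwise disjoint compact analytic hypersurfaces. For the quadratic model with a Gaussian or Poisson kernel, the number of jumps is bounded in terms of $K$, $\lambda$ and $\|f\|_1$ alone. The step structure holds for all kernels of a Denjoy–Carleman class if and only if the class is quasianalytic.

## 1. Introduction

Let $d\ge2$ and $d^*=d/(d-1)$. Write $TV(u)=|Du|(\mathbb R^d)$, $P(E)=TV(\chi_E)$, and $BV=\{u\in L^{d^*}(\mathbb R^d):TV(u)<\infty\}$. Given $f\in L^1(\mathbb R^d)$, $\lambda>0$ and $1\le p,q<\infty$, we consider
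$$\min_{u\in BV}\ TV(u)+\lambda\|K*(f-u)\|_p^q. \tag{P}$$

A *weight* is a nondecreasing log-convex sequence $M=(M_k)_{k\ge0}$ with $M_0=1$. It is *quasianalytic* if $\sum_{k\ge1}M_{k-1}/(kM_k)=\infty$. We write $\eta\in C^M$ if, for some $A$ and all multi-indices $\beta$,
$$\|\partial^\beta\eta\|_\infty\le A^{|\beta|+1}|\beta|!\,M_{|\beta|}. \tag{1}$$
An *$M$-kernel* is a real function $K$ with $\int K=1$ that satisfies (1) in both $L^\infty$ and $L^1$. For such kernels, minimizers of (P) exist by the direct method.

When $M\equiv1$ we call the kernel *analytic*. This uniform form of analyticity makes $K*J$ analytic for $J\in L^r$, a property also used in [GLV]. The Gaussian and Poisson kernels are analytic in this sense. We do not assume that $K$ is positive or even, or that convolution with $K$ is injective.

### Previous results

Garnett, Le and Vese [GLV] obtained three structure results for analytic $K$.

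- If $u\neq f$ is a minimizer, and $u\in W^{1,1}(U)$ with $\nabla u\ne0$ a.e. on an open set $U$, then almost every level set in $U$ is analytic near almost every point (Theorem 1).
- If $K$ and $f$ are radial and $f$ is not a minimizer, then minimizers are radial step functions (Theorem 2).
- If $q=1$, almost every level set is $C^{1,\alpha}$ at almost every point (Theorem 5).

Their §2.4 asserts that the step structure fails for nonradial data. In that example, however, $K*(f-u)$ is periodic and nonzero, so the energy is infinite.

The strongest later results on piecewise constant solutions that I know are these.

- With *finitely many* measurements, *some* solution is a finite sum of characteristic functions. This is due to Boyer et al. [B+] and Bredies–Carioni [BC]. Their bound is the number of measurements, so it gives nothing for (P).
- De Castro, Duval and Petit [DDP] prove in the plane that solutions are finite sums of characteristic functions of smooth sets. They assume that the true image is such a sum, that a non-degenerate source condition holds, and that the noise and the regularization are small.

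A finite step structure is also a hypothesis in the linear convergence theorem of [CIW]. I know of no earlier unconditional result of this kind for nonradial data.

### New results

**Theorem 1.** *Let $K$ be an $M$-kernel with $M$ quasianalytic. Assume that $2\le d\le7$, or that $d$ is arbitrary and $K,f$ are invariant under the group $O(d-1)$ fixing the $x_d$-axis. Then every minimizer of (P) has the form*
$$u=\sum_{j\in I}c_j\chi_{\Omega_j},\qquad TV(u)=\sum_{j\in I}|c_j|P(\Omega_j). \tag{2}$$
*Here $I$ is at most countable, $c_j\neq0$, and the $\Omega_j$ are bounded domains. Their boundaries are connected, pairwise disjoint, smooth hypersurfaces, and are analytic if $K$ is analytic. For each $\varepsilon>0$, $u$ takes only finitely many values outside $[-\varepsilon,\varepsilon]$.*

Thus $Du$ has no absolutely continuous part and no Cantor part. The case $u=f$ is included.

Put $N(u)=\#I$. For small $p$ we use the following decay condition, where $1\le s<d^*$:
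$$K-\delta_0=\operatorname{div}W\quad\text{for some }W\in L^s(\mathbb R^d;\mathbb R^d). \tag{W$_s$}$$
For radial $K$, the equation is solved by $W(x)=-\frac{x}{|S^{d-1}||x|^d}\int_{|y|>|x|}K$. So the Gaussian satisfies (W$_1$), and the Poisson kernel satisfies (W$_s$) for every $s\in(1,d^*)$.

**Theorem 2.** *Assume the hypotheses of Theorem 1.*

*(a) $N(u)<\infty$ if $p\ge d^*$. Under (W$_s$) the same holds for $p\ge1+s/d$, provided $q>1$ or $K*u\ne K*f$.*

*(b) Let $d\le7$. Suppose that $p>d^*$, or that (W$_s$) holds and $q\ge p>1+s/d$. For every $R$ there is $N_0=N_0(d,K,p,q,R)$ such that*
$$N(u)\le N_0\qquad\text{whenever }\lambda\le R\text{ and }\|f\|_1\le R.$$

Part (b) covers $p=q=2$ with the Gaussian or Poisson kernel for all $2\le d\le7$.

Both quasianalyticity and the Gaussian threshold $p=1+1/d$ are sharp.

**Theorem 3.** *Let $d\ge2$ and $\lambda>0$.*

*(a) If the weight $M$ is not quasianalytic, there are a positive radial $M$-kernel with $\widehat K>0$ and a radial $f\in C_c^\infty$ such that, for $p=q=2$, the unique minimizer is a nonzero function in $C_c^\infty$.*

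*(b) If $K$ is Gaussian, $1\le p<1+1/d$ and $q\ge1$, there is a radial $f\in L^1$ for which every minimizer has $N(u)=\infty$.*

Part (b) shows that the finiteness of the set of radii in [GLV, Theorem 2] needs a restriction on $p$.

The constant $N_0$ comes from compactness and is not explicit. For $d\ge8$ without symmetry I do not prove the step structure. What remains true there is recorded after Lemma 4.

### Method

The level sets of $u$ all minimize one prescribed mean curvature functional. This is standard; see [CDPP, DDP]. We show that the minimizers of that functional are isolated.

The scheme is that a non-isolated minimizer lies in a one-parameter family which cannot end. It comes from the finiteness theorems of Tomi [To] and Morgan [Mo] for minimal surfaces. For the local alternative in analytic metrics, see also [SS, Appendix A]. The majorant argument in Lemma 6 is a form of the ultradifferentiable implicit function theorem [Ko].

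## 2. Level sets

Sets are identified up to null sets. Call a smooth bounded function $\eta$ *admissible* if $|\int_E\eta|\le P(E)$ whenever $|E|<\infty$. Put
$$\mathcal E(\eta)=\Big\{E:\ |E|<\infty,\ P(E)=\int_E\eta\Big\},$$
with the metric $|E\triangle E'|$. Its members minimize $P(E)-\int_E\eta$. Hence they satisfy $P(E)\le P(E')+\Lambda|E\triangle E'|$ for any $\Lambda\ge\|\eta\|_\infty$.

We use the following standard facts about such sets. Fix $\alpha=1/4$.

**(F1) Density** [Ma, Chapter 21]. Each $E\in\mathcal E(\eta)$ has an open representative with $\partial E=\operatorname{supp}D\chi_E$. For $x\in\partial E$ and $r\le1$, both $E\cap B_r(x)$ and $B_r(x)\setminus E$ have measure at least $cr^d$. Also $P(E;B_1(x))\le C$ for all $x$. The constants depend only on $d$ and $\Lambda$. Consequently $|E\cap B_{1/2}(x)|\ge c'>0$ for all $x\in\overline E$, and $E$ is bounded.

**(F2) Regularity** [Ma, Chapters 26–28]. Outside a closed singular set, $\partial E$ is a $C^{1,\alpha}$ hypersurface. The singular set is empty for $d\le7$ and has dimension at most $d-8$ otherwise. Blow-ups at singular points are singular perimeter-minimizing cones, and the same dimension bound applies to them. On the regular part, the mean curvature (the divergence of the outer normal) equals $\eta$. So this part is smooth by Schauder theory, and analytic if $\eta$ is analytic [Mor].

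**(F3) Convergence.** Let $\eta_k$ be admissible and uniformly bounded, with $\eta_k\to\eta$ in $C^\infty_{\rm loc}$. Then $\eta$ is admissible. If $E_k\in\mathcal E(\eta_k)$ and $|E_k\triangle E|\to0$, then $E\in\mathcal E(\eta)$ by lower semicontinuity. If moreover $\partial E$ is smooth, with outer normal $\nu$, then for large $k$
$$\partial E_k=\{x+w_k(x)\nu(x):x\in\partial E\},\qquad w_k\to0\ \text{ in }C^{2,\alpha}(\partial E).$$
When $E$ is empty, this means that $E_k$ is empty for large $k$.

Indeed, by (F1) the sets lie in a fixed ball. The graph representation with $C^{1,\alpha}$ convergence is then [AFM, Theorem 4.2]. The curvature equation takes the form $a_k^{ij}\nabla_{ij}w_k=r_k$, with uniformly elliptic coefficients bounded in $C^{0,\alpha}$ and $r_k\to0$ in $C^{0,\alpha}$. Schauder estimates give $C^{2,\alpha}$ convergence.

Write $\check K(x)=K(-x)$, and let $p'$ be the exponent conjugate to $p$.

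**Lemma 4.** *Let $K$ be an $M$-kernel. There is $J\in L^{p'}$ such that $\eta=\check K*J$ is admissible, lies in $C^M$, and has the following properties for every minimizer $u$ of (P). Put $F=K*(f-u)$.*

*(i) $\|J\|_{p'}\le\lambda q\|F\|_p^{q-1}$, with $0^0=1$. If $F\not\equiv0$, then*
$$J=\kappa|F|^{p-1}\operatorname{sign}F,\qquad\kappa=\lambda q\|F\|_p^{q-p}. \tag{3}$$
*For $p=1$, formula (3) is asserted only where $F\ne0$.*

*(ii) For every $t>0$, $\{u>t\}\in\mathcal E(\eta)$ and $\{u<-t\}\in\mathcal E(-\eta)$.*

*Proof.* Let $X=\{v\in BV:K*v\in L^p\}$. On $L^p$ define $\Psi(y)=\lambda\|y\|_p^q$ and
$$\Theta(y)=\inf\{TV(v):v\in X,\ K*v=y\}\in[0,\infty].$$
Fix one minimizer $u$. Then $K*u$ minimizes $\Theta+\Psi(K*f-\cdot)$, and $\Theta(K*u)=TV(u)$. Both functions are convex and $\Psi$ is continuous. The subdifferential sum rule therefore gives $J\in\partial\Theta(K*u)\cap\partial\Psi(F)$. Since $\Theta$ is positively homogeneous,
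$$\langle J,K*v\rangle\le TV(v)\quad\text{for all }v\in X,\qquad\text{with equality for }v=u. \tag{4}$$

Let $\tilde u$ be another minimizer, with residual $\tilde F$. The sum of the inequalities
$$TV(\tilde u)\ge\langle J,K*\tilde u\rangle,\qquad\Psi(\tilde F)\ge\Psi(F)+\langle J,\tilde F-F\rangle$$
is an equality, so both are equalities. Thus (4) and $J\in\partial\Psi(F)$ hold for every minimizer with the same $J$. The latter gives (i).

Hölder's inequality gives $\|\partial^\beta\eta\|_\infty\le\|\partial^\beta K\|_p\|J\|_{p'}$, so $\eta\in C^M$. Every $v\in BV\cap L^1$ lies in $X$ and satisfies $\langle J,K*v\rangle=\int\eta v$. Taking $v=\pm\chi_E$ in (4) shows that $\eta$ is admissible.

For $t,\varepsilon>0$ let $v=\min\{(u-t)_+,\varepsilon\}\in BV\cap L^1$. By the coarea formula, $TV(u)=TV(v)+TV(u-v)$. Applying (4) to $v$ and to $u-v$ forces $TV(v)=\int\eta v$. As $\varepsilon\to0$, $v/\varepsilon\to\chi_{\{u>t\}}$ in $L^1$. Hence $P(\{u>t\})\le\int_{\{u>t\}}\eta$, and admissibility gives equality. Negative levels are treated in the same way. ∎

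**Remark.** Lemma 4 and (F2) show the following for analytic $K$ in every dimension. For every $t\neq0$, the boundary of the level set in (ii) is compact, and it is analytic outside a closed set of dimension at most $d-8$. This removes the hypotheses on $u$ from [GLV, Theorem 1]. It is a routine consequence of regularity theory.

Call an admissible $\eta$ *tame* if every member of $\mathcal E(\eta)$ has smooth boundary.

**Lemma 5.** *An admissible $\eta$ is tame if $d\le7$, or if $\eta$ is $O(d-1)$-invariant.*

*Proof.* By (F2) we may assume that $d\ge8$ and that $\eta$ is invariant. Let $E\in\mathcal E(\eta)$, and let $v$ be the average of $\chi_E$ over $O(d-1)$. By invariance, admissibility and the coarea formula, $P(E)=\int\eta v\le TV(v)$.

For a test field $\varphi$ with $|\varphi|\le1$, put $\bar\varphi(x)=\int g^{-1}\varphi(gx)\,dg$, using normalized Haar measure. Then $\int v\operatorname{div}\varphi=\int_E\operatorname{div}\bar\varphi$. For $x$ off the axis, $\bar\varphi(x)$ is fixed by the stabilizer of $x$, so it lies in the plane spanned by $x$ and the axis. Let $\pi_x$ be the orthogonal projection onto this plane. Then
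$$P(E)\le TV(v)\le\int_{\partial^*E}|\pi_x\nu|\,d\mathcal H^{d-1}.$$
Hence $\nu=\pi_x\nu$ a.e. So $Y\cdot D\chi_E=0$ for every infinitesimal rotation $Y$ about the axis, and $E$ is $SO(d-1)$-invariant.

Orbits off the axis have dimension $d-2>d-8$, so singular points can lie only on the axis. A blow-up at such a point is an invariant singular minimizing cone $C$. For the same reason, $\partial C$ is regular off the axis.

Each point of $\partial C$ off the axis sweeps out, under rotations and dilations, a hypersurface $\{x_d=c|x'|,\ x'\ne0\}$ contained in $\partial C$. This hypersurface must be minimal, which forces $c=0$. Since $\partial C$ is the closure of its part off the axis, $C$ is a half-space. This is a contradiction. ∎

## 3. Minimizing sets are isolated

Let $\eta$ be tame, let $E\in\mathcal E(\eta)$, and let $\Sigma$ be a connected component of $\partial E$. For small $w\in C^{2,\alpha}(\Sigma)$, let $E_w$ be the set obtained by moving $\Sigma$ to $\{x+w(x)\nu(x)\}$ and keeping the other components fixed. Let $H[w]$ be the mean curvature of this graph, and put
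$$\mathcal N(w)=H[w]-\eta(x+w\nu)\in C^{0,\alpha}(\Sigma).$$
If $k_i$ are the principal curvatures of $\Sigma$, the first variation of $\mathcal A(w)=P(E_w)-\int_{E_w}\eta$ is
$$D\mathcal A(w)v=\int_\Sigma\mathcal N(w)\,v\prod_i(1+k_iw). \tag{5}$$

Since $w=0$ minimizes $\mathcal A$, we have $\mathcal N(0)=0$, and the operator
$$L=D\mathcal N(0)=-\Delta_\Sigma-\sum_ik_i^2-\partial_\nu\eta$$
is nonnegative. As $\Sigma$ is compact and connected, the lowest eigenvalue $\sigma_1\ge0$ of $L$ is simple. It has an eigenfunction $\phi>0$ with $\int_\Sigma\phi^2=1$. All other eigenvalues are positive.

Define a map from a neighbourhood of $0$ in $C^{2,\alpha}(\Sigma)\times\mathbb R$ to $C^{0,\alpha}(\Sigma)\times\mathbb R$ by
$$\mathcal G(w,\mu)=\Big(\mathcal N(w)-\mu\phi,\ \int_\Sigma w\phi\Big).$$

**Lemma 6.** *The map $\mathcal G$ is a smooth local diffeomorphism at $0$. For small $t$ put $(w(t),\mu(t))=\mathcal G^{-1}(0,t)$. Then:*

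*(i) $w(0)=0$, $\mu(0)=0$ and $w'(0)=\phi$.*

*(ii) The small solutions of $\mathcal N(w)=0$ are exactly the $w(t)$ with $\mu(t)=0$.*

*(iii) If $\eta\in C^M$ with $M$ quasianalytic, then either $\mu\equiv0$ near $0$, or $\mu^{(m)}(0)\ne0$ for some $m\ge1$.*

*Proof.* The derivative $D\mathcal G(0)(v,\sigma)=(Lv-\sigma\phi,\int v\phi)$ is a compact perturbation of the isomorphism $(v,\sigma)\mapsto((1-\Delta_\Sigma)v,\sigma)$. If $(v,\sigma)$ lies in its kernel, then $v\perp\phi$ and $\int vLv=0$. Thus $v=0$, and then $\sigma=0$. So the derivative is invertible. It sends $(\phi,\sigma_1)$ to $(0,1)$. The inverse function theorem gives (i) and (ii).

For (iii), put $\tilde M_j=M_{j+1}/M_2$. We claim that on a fixed neighbourhood of $0$,
$$\|D^j\mathcal G\|\le C^jj!\,\tilde M_j\qquad(j\ge1). \tag{6}$$
In local coordinates $H[w]=\mathcal H(x,w,\nabla w,\nabla^2w)$, where $\mathcal H$ is smooth and is holomorphic in its last three arguments on a fixed complex neighbourhood of $0$. So $H$ extends to a bounded holomorphic map on a ball in the complexification of $C^{2,\alpha}$. Cauchy's estimates give $\|D^jH\|\le C^jj!$ on a smaller ball.

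The $j$th derivative of $w\mapsto\eta(x+w\nu)$ is
$$(v_1,\dots,v_j)\mapsto D^j\eta(x+w\nu)[\nu,\dots,\nu]\,v_1\cdots v_j.$$
By (1), the coefficient has $C^1(\Sigma)$ norm at most $C^j(j+1)!M_{j+1}$. Since $C^{0,\alpha}$ is a Banach algebra, (6) follows.

The sequence $n\mapsto\log\tilde M_{n+1}$ is convex and vanishes at $n=0$, so it is superadditive. If $k_1+\dots+k_j=k$ with all $k_i\ge1$, then $(j-1)+\sum(k_i-1)=k-1$. Therefore
$$\tilde M_j\tilde M_{k_1}\cdots\tilde M_{k_j}\le\tilde M_k. \tag{7}$$

Let $y(t)=(w(t),\mu(t))$. Restrict $t$ to an interval on which (6) holds at $y(t)$ and $\|D\mathcal G(y(t))^{-1}\|\le C$. Fix such a $t$, and put $a_k=\|y^{(k)}(t)\|/(k!\tilde M_k)$. Differentiate $\mathcal G(y(t))=(0,t)$ by Faà di Bruno's formula. Using (6) and (7), we get
$$a_1\le C,\qquad a_k\le C\sum_{j=2}^kC^j\sum_{\substack{k_1+\dots+k_j=k\\k_i\ge1}}a_{k_1}\cdots a_{k_j}\quad(k\ge2).$$
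By induction, $a_k$ is at most the $k$th Taylor coefficient of the solution of
$$b(z)=Cz+C\sum_{j\ge2}(Cb(z))^j,\qquad b(0)=0.$$
This solution is holomorphic near $0$ by the implicit function theorem. Hence $|\mu^{(k)}(t)|\le C_1^kk!\tilde M_k$ for $k\ge1$, uniformly in $t$.

Finally, $\sum_k\tilde M_{k-1}/(k\tilde M_k)=\sum_kM_k/(kM_{k+1})=\infty$. By the Denjoy–Carleman theorem [Hö, §1.3], a function with these bounds vanishes identically if all its derivatives vanish at one point. This proves (iii). ∎

Call $\Sigma$ *free* if $\mu\equiv0$ near $0$.

**Proposition 7.** *Let $\eta\in C^M$ be tame, with $M$ quasianalytic. Then no member of $\mathcal E(\eta)$ has a free boundary component. Every bounded set contains only finitely many members of $\mathcal E(\eta)$.*

*Proof.* The members of $\mathcal E(\eta)$ contained in a ball $B$ have perimeter at most $\|\eta\|_\infty|B|$. By BV compactness and (F3), they form a compact set. Let $\mathcal D$ be the set of non-isolated points of $\mathcal E(\eta)$. It is closed.

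*Step 1: every $E\in\mathcal D$ has a free component.* Take $E_k\to E$ in $\mathcal E(\eta)$ with $E_k\ne E$. By (F3), $E$ is nonempty and $\partial E_k$ is the normal graph of some $w_k\to0$. Since $\partial E$ has finitely many components, there is one, $\Sigma$, on which $w_k\not\equiv0$ for infinitely many $k$. These functions solve $\mathcal N(w_k)=0$. By Lemma 6(ii), $0$ is a non-isolated zero of $\mu$. By Lemma 6(iii), $\Sigma$ is free.

*Step 2: if $E$ has a free component, then $E$ contains a member of $\mathcal D$ of strictly smaller measure.* For small $t$ we have $\mathcal N(w(t))=0$. By (5), $\mathcal A(w(t))=\mathcal A(0)=0$, so $E_{w(t)}\in\mathcal E(\eta)$. These sets are distinct and depend continuously on $t$, so they all lie in $\mathcal D$. Since $w(t)=t\phi+O(t^2)$ uniformly on $\Sigma$, we have $w(t)<0$ for small $t<0$. For such $t$, $E_{w(t)}\subset E$ has strictly smaller measure.

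*Step 3.* Suppose $E_0\in\mathcal D$. Choose a set of least measure in the compact family $\{E\in\mathcal D:E\subset E_0\}$. Steps 1 and 2 contradict its minimality. Hence $\mathcal D=\emptyset$.

By Step 2 there are no free components. A compact discrete set is finite, which gives the last assertion. ∎

The count is uniform in $\eta$.

**Proposition 8.** *Let $d\le7$, let $M$ be quasianalytic, and let $A,\rho>0$. There is $n_1$ with the following property. If $\eta$ is admissible and satisfies (1), and $B$ is a ball of radius $\rho$, then at most $n_1$ hypersurfaces occur as boundary components of members of $\mathcal E(\eta)$ contained in $B$.*

*Proof.* Suppose not. After translating, there are a fixed ball $B$ and functions $\eta_k$ for which the count tends to infinity. By the Arzelà–Ascoli theorem we may assume that $\eta_k\to\eta$ in $C^\infty_{\rm loc}$. The limit is admissible and satisfies (1).

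By Proposition 7, the family $\mathcal F$ of members of $\mathcal E(\eta)$ contained in $B$ is finite. Fix $E\in\mathcal F$ and a component $\Sigma$ of $\partial E$. It is not free, so $\mu^{(m)}(0)\ne0$ for some $m=m(E,\Sigma)$.

Let $B'$ be a ball containing $\overline B$. In the definition of $\mathcal G$, replace $\eta$ by a parameter $\zeta\in C^{m+2}(\overline{B'})$, keeping $\Sigma$ and $\phi$ fixed. The resulting map $\mathcal G_\zeta(w,\mu)$ is $C^m$ jointly in $(w,\mu,\zeta)$. For $(t,\zeta)$ near $(0,\eta)$, the implicit function theorem gives a unique solution $(w_\zeta(t),\mu_\zeta(t))$ of $\mathcal G_\zeta=(0,t)$ in a fixed neighbourhood of $0$. It is $C^m$ in $(t,\zeta)$.

Thus $\mu_\zeta^{(m)}\ne0$ on a fixed interval about $0$, for all $\zeta$ near $\eta$. By Rolle's theorem, $\mu_\zeta$ has at most $m$ zeros there. So there is $\varepsilon>0$ such that, for large $k$, at most $m$ graphs over $\Sigma$ with $\|w\|_{C^{2,\alpha}}<\varepsilon$ have mean curvature $\eta_k$. Take one $\varepsilon$ that works for all the finitely many pairs $(E,\Sigma)$.

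For large $k$, the boundary of every member of $\mathcal E(\eta_k)$ contained in $B$ is a graph of norm less than $\varepsilon$ over the boundary of some $E\in\mathcal F$. Otherwise a sequence of exceptions would have an $L^1$-convergent subsequence, contradicting (F3). The count is therefore eventually at most $\sum_{E,\Sigma}m(E,\Sigma)$, a contradiction. ∎

## 4. Proof of Theorem 1

Take $\eta$ from Lemma 4. If $d\le7$, then $\pm\eta$ are tame.

In the symmetric case, $u\circ g^{-1}$ is a minimizer for every $g\in O(d-1)$. Hence Lemma 4(ii) holds for $u$ with $\eta\circ g$ in place of $\eta$. It therefore holds with the average of these functions, which is admissible, invariant and in $C^M$. Replace $\eta$ by this average. By Lemma 5, $\pm\eta$ are again tame.

For $t\ge\varepsilon$, the sets $\{u>t\}\in\mathcal E(\eta)$ lie in the bounded set $\{u>\varepsilon\}$. By Proposition 7, only finitely many of them are distinct. The same holds for the sets $\{u<-t\}$. Thus, after modification on a null set, $u$ takes finitely many values outside $[-\varepsilon,\varepsilon]$.

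Let $T$ be the set of nonzero reals that are not values of $u$. Its complement is countable. For $t\in T$, the set $U_t=\{u>t\}$ has compact smooth boundary with mean curvature $\eta$. For $t<0$ this holds because its complement belongs to $\mathcal E(-\eta)$. The sets $U_t$ are nested and are locally constant in $t\in T$.

Suppose a component of $\partial U_t$ meets a component of $\partial U_{t'}$. By nesting, they have the same outer normal at a common point, and near it they are ordered graphs solving the same prescribed mean curvature equation. Their difference solves a linear elliptic equation with bounded coefficients. By the strong maximum principle it vanishes near that point. By connectedness the two components coincide.

So the components of all the $\partial U_t$, $t\in T$, form an at most countable family of pairwise disjoint hypersurfaces $\Sigma_j$, each with a well-defined normal $\nu_j$. Put $a_j=|\{t\in T:\Sigma_j\subset\partial U_t\}|>0$. The coarea formula gives
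$$Du=-\sum_ja_j\nu_j\,\mathcal H^{d-1}|_{\Sigma_j},\qquad TV(u)=\sum_ja_j\mathcal H^{d-1}(\Sigma_j).$$

By the Jordan–Brouwer theorem, $\Sigma_j$ bounds a bounded domain $\Omega_j$. Set $c_j=a_j$ if $\nu_j$ points out of $\Omega_j$, and $c_j=-a_j$ otherwise. By the isoperimetric inequality, $\sum c_j\chi_{\Omega_j}$ converges in $L^{d^*}$. It has the same gradient as $u$, so it equals $u$. This proves (2).

If $K$ is analytic, so is $\eta$, and the $\Sigma_j$ are analytic by (F2). ∎

## 5. Proof of Theorem 2

Take $J$ and $\eta$ from Lemma 4, without averaging. If $q>1$ and $F\equiv0$, then $J=0$, and $u=0$ by (4). We exclude this trivial case. We treat the positive levels; the negative levels follow on replacing $(f,u)$ by $(-f,-u)$.

**Step 1: a perimeter inequality.** We find $r\in[1,d]$, a nonnegative $h\in L^r$ and a constant $C_0$ such that
$$P(E)\le C_0+\int_Eh\qquad\text{for all }E=\{u>t\},\ t>0. \tag{8}$$
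If $p\ge d^*$, we can take $r=p'$, $h=|\eta|$ and $C_0=0$.

Now assume instead that (W$_s$) holds, $p\ge1+s/d$ and $F\not\equiv0$. Then $p>s$, because $s<d^*$. We have
$$\|F\|_\infty\le\|K\|_\infty\|f\|_1+\|K\|_d\|u\|_{d^*}.$$
By (3), $J\in L^{p'}\cap L^\infty\subset L^{s'}$. Put $Z=-\check W*J$, so that $\eta=J+\operatorname{div}Z$. The inequalities of Hölder and Young give
$$\|Z\|_\infty\le\|W\|_s\|J\|_{s'},\qquad\|Z(\cdot+y)-Z\|_\infty\le\|W(\cdot+y)-W\|_s\|J\|_{s'},$$
$$\|Z\|_\ell\le\|W\|_s\|J\|_{p'},\qquad\text{where }\tfrac1\ell=\tfrac1s-\tfrac1p>0.$$

By uniform continuity there is $\rho\in(0,1/2)$ such that $|Z|>1/4$ on $B_\rho(x)$ whenever $|Z(x)|>1/2$. So a $1$-separated subset of $\{|Z|>1/2\}$ has at most $4^\ell\|Z\|_\ell^\ell/|B_\rho|$ points, and that many unit balls cover this set. By (F1), the perimeter of $E$ in each of these balls is bounded. The Gauss–Green formula, applied after mollifying $Z$, yields
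$$P(E)=\int_EJ+\int_{\partial^*E}Z\cdot\nu\le\int_EJ+\tfrac12P(E)+C.$$
This is (8) with $h=2J_+\chi_{\{u>0\}}$.

It remains to check the integrability of $h$. We have $K*u-u=W*Du$. This is clear for compactly supported $u$, and follows in general because cutoffs of $u$ converge to $u$ in $L^{d^*}$ and in total variation. So on $\{u>0\}$,
$$F\le F_0:=K*f-W*Du,\qquad\|F_0\|_s\le\|K\|_s\|f\|_1+\|W\|_sTV(u).$$
Hence $h\le2\kappa\min\{|F_0|,\|F\|_\infty\}^{p-1}$. Thus $h\in L^r$ for $r=\max\{1,s/(p-1)\}\le d$.

**Step 2: proof of (a).** By (8) and the isoperimetric inequality,
$$c_d|E|^{1-1/d}\le C_0+\int_Eh.$$
If $r<d$, then $\int_Eh\le\|h\|_r|E|^{1-1/r}$. So $|E|$ is bounded in terms of $d$, $r$, $C_0$ and $\|h\|_r$. If $r=d$, choose a ball $B$ with $\|h\|_{L^d(\mathbb R^d\setminus B)}\le c_d/2$. Then $\frac12c_d|E|^{1-1/d}\le C_0+\int_Bh$.

In both cases the bound is independent of $t$. Letting $t\downarrow0$, we see that $S=\{u>0\}$ has finite measure. By (F3) it belongs to $\mathcal E(\eta)$, and by (F1) it is bounded.

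Now apply Proposition 7 to the tame function used in Section 4. Only finitely many of the sets $\{u>t\}$, $t>0$, are distinct. Each has finitely many boundary components. Hence $N(u)<\infty$.

**Step 3: proof of (b).** Comparison with the competitor $0$ gives
$$TV(u)+\lambda\|F\|_p^q\le\lambda(\|K\|_pR)^q.$$
So $TV(u)$, $\|F\|_p$, $\|F\|_\infty$ and $\|J\|_{p'}$ are bounded in terms of $d,K,p,q,R$. So is the constant $A$ for $\eta$ in (1). When $q\ge p$, so is $\kappa$.

Use the first construction in Step 1 if $p>d^*$, and the second otherwise. In either case $r<d$, and $C_0$ and $\|h\|_r$ are uniformly bounded. By Step 2, $|S|$ is uniformly bounded.

By (F1), a maximal $1$-separated subset of $\overline S$ has at most $n_0$ points, with $n_0$ uniform. The open unit balls about these points cover $\overline S$. Their union has at most $n_0$ components $V_i$, each of diameter at most $2n_0$.

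Let $E=\{u>t\}$. The pieces $E\cap V_i$ have disjoint closures, so their perimeters add. Each satisfies $P(E\cap V_i)\ge\int_{E\cap V_i}\eta$, and the sum of these inequalities is an equality. So each piece belongs to $\mathcal E(\eta)$.

Apply Proposition 8 with $\rho=2n_0$. At most $n_0n_1$ hypersurfaces occur in the boundaries of the positive level sets. The same bound holds for the negative ones. Hence $N(u)\le2n_0n_1$. ∎

## 6. Proof of Theorem 3

### Part (a)

**The kernel.** Let $(a_j)_{j\ge1}$ consist of $d$ ones followed by the numbers $M_{k-1}/(kM_k)$, $k\ge1$. This sequence is nonincreasing and summable.

Let $G$ be the Bessel kernel, with $\widehat G(\xi)=\int Ge^{-ix\cdot\xi}dx=(1+|\xi|^2)^{-1}$. It is a positive radial probability density with finite first moment and $\nabla G\in L^1$. Let $K$ be the density of $\sum a_jX_j$, where the $X_j$ are independent with density $G$. Then $K$ is positive and radial, and
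$$\widehat K(\xi)=\prod_j(1+a_j^2|\xi|^2)^{-1}>0.$$
The convolution of the first $d$ factors is bounded. For $|\beta|=k$, put one derivative on each of the next $k$ factors. This gives
$$\|\partial^\beta K\|_1+\|\partial^\beta K\|_\infty\le\frac{C^{k+1}}{a_{d+1}\cdots a_{d+k}}=C^{k+1}k!M_k.$$
So $K$ is an $M$-kernel.

**The inverse of $K*K$.** Let $(e_j)$ list each $a_j$ twice, in nonincreasing order. Then $\widehat K(\xi)^{-2}=Q(|\xi|^2)$, where
$$Q(\tau)=\prod_j(1+e_j^2\tau)=\sum_{k\ge0}\gamma_k\tau^k,\qquad\gamma_k\ge0.$$
Put $b_k=(e_k^2+k^{-1}\sum_{j>k}e_j^2)^{1/2}$. This sequence is nonincreasing.

It is also summable. Indeed, $b_k$ is a seminorm of the sequence $e=\sum_n(e_n-e_{n+1})\mathbf 1_{[1,n]}$. For $\mathbf 1_{[1,n]}$ these seminorms sum to $\sum_{k\le n}\sqrt{n/k}\le2n$. Hence $\sum b_k\le2\sum e_j$.

Since $b_k\le b_j$ and $e_j\le b_j$ for $j\le k$,
$$\gamma_k\le b_k^{2k}Q(b_k^{-2})=\prod_{j\le k}(b_k^2+e_j^2)\prod_{j>k}\Big(1+\frac{e_j^2}{b_k^2}\Big)\le6^k(b_1\cdots b_k)^2. \tag{9}$$

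Choose $\varepsilon_i>0$ with $\sum_k\min\{b_k,\varepsilon_i\}\le2^{-i}$, and set
$$\delta_n=\tfrac14\sum_{i\ge1}\min\{b_{\lceil n/3\rceil},\varepsilon_i\}.$$
Then $(\delta_n)$ is nonincreasing, $\sum\delta_n<1$, and $b_k/\delta_{3k}\to0$. In particular $\delta_n\le1/n$.

**The calibration.** Convolve the indicator of $\{3/2<|x|<7/2\}$ with the dilates to radii $\delta_n/2$, $n\ge1$, of a fixed radial mollifier. The limit $\psi$ is radial and satisfies $0\le\psi\le1$. It equals $1$ on $\{2\le|x|\le3\}$ and is supported in $\{1<|x|<4\}$. Its derivatives of order $n$ are bounded by $C^n/(\delta_1\cdots\delta_n)$.

Let $z=\psi(x)x/|x|$ and $\eta=\operatorname{div}z$. The field $x/|x|$ is analytic near $\operatorname{supp}\psi$, and $(n-k)!\le1/(\delta_{k+1}\cdots\delta_n)$. So Leibniz's rule gives
$$\|\partial^\beta z\|_\infty\le C^{n+1}/(\delta_1\cdots\delta_n),\qquad n=|\beta|.$$

Define $g=\sum_k\gamma_k(-\Delta)^k\eta$. By (9), derivatives of order $l$ of the $k$th term are bounded by
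$$C_lC^k\frac{(b_1\cdots b_k)^2}{\delta_1\cdots\delta_{2k+l+1}}.$$
For $k>l$, the ratio of this bound to the preceding one is at most $C(b_k/\delta_{3k})^2$, which tends to $0$. So $g$ is a radial function in $C_c^\infty$. Taking Fourier transforms shows that $K*K*g=\eta$.

**The minimizer.** Let $u$ be smooth, radial and nonincreasing in $|x|$, with $u=1$ on $B_2$ and $u=0$ outside $B_3$. Put $f=u+g/(2\lambda)$. Since $|z|\le1$, we have $TV(v)\ge\int\eta v$ for all $v\in BV$, with equality for $v=u$. Moreover,
$$\lambda\|K*(f-v)\|_2^2=\lambda\|K*(f-u)\|_2^2-\int\eta(v-u)+\lambda\|K*(v-u)\|_2^2.$$
So the energy of $v$ exceeds that of $u$ by at least $\lambda\|K*(v-u)\|_2^2$. Since $\widehat K>0$, $u$ is the unique minimizer. ∎

### Part (b)

Choose $a>d$ with $\theta:=a(p-1)<1$, and let $f(x)=(1+|x|^2)^{-a/2}$. Theorem 1 applies in every dimension, because $K$ and $f$ are radial.

Suppose a minimizer has $N(u)<\infty$. Then $u$ is bounded and has compact support, so $K*u$ decays faster than any power. Hence $F(x)\ge c|x|^{-a}$ for large $|x|$.

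By Lemma 4(i), $J$ is bounded and $J(x)\ge c|x|^{-\theta}$ for large $|x|$. Since $K$ is Gaussian, also $\eta(x)\ge c'|x|^{-\theta}$ for large $|x|$. Therefore
$$\int_{B_R}\eta\ge c''R^{d-\theta}-C>P(B_R)$$
for large $R$. This contradicts admissibility. ∎

## 7. Two consequences

**A question of Garnett, Le and Vese.** For $q=1$, let $\mathcal M$ be the set of functions that minimize (P) for some $f$. Theorem 3(a) of [GLV] says that if $u\in\mathcal M$, then $\chi_{\{u>t\}}\in\mathcal M$ for almost every $t$. The authors expected the converse to fail but had no counterexample.

Take $2\le d\le7$, $p=1$ and a Gaussian kernel. By [GLV, Theorem 6], $\chi_{B_r}\in\mathcal M$ for all $r\ge r_0$. Let $u$ be smooth and radially nonincreasing, equal to $1$ on $B_{r_0}$ and to $0$ outside $B_{2r_0}$. The indicators of all its positive superlevel sets belong to $\mathcal M$. By Theorem 1, $u\notin\mathcal M$. So the converse is false.

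**Other inverse problems.** Let $2\le d\le7$, and let $\Phi$ be a bounded linear map from $L^{d^*}$ to a Hilbert space. Suppose that $\Phi^*$ takes values in $L^d\cap C^M$, with $M$ quasianalytic. Gaussian blur, with or without finite sampling, is an example.

If $u$ minimizes $TV(u)+\lambda\|\Phi u-y\|^2$, then $\eta=2\lambda\Phi^*(y-\Phi u)$ satisfies $\int\eta v\le TV(v)$ on $BV$, with equality at $u$. The proof of Lemma 4(ii), Section 4, and Step 2 of Section 5 with $h=|\eta|$ apply unchanged. Hence *every* minimizer has the form (2) with finitely many terms. No non-degeneracy or smallness assumption is needed.
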